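\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks,bookmarks=false]{hyperref}

\newcommand{\ex}{\mathop{}\!\mathrm{ex}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}

\title{Edge mappings of graphs: a short proof for trees versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give a short proof of the theorem of Caro, Patk\'os, Tuza and Vizer on $m(T,K_r)$, the number of vertices that forces an edge mapping of a complete graph to have a fixed copy of the tree $T$ or a free copy of $K_r$. Their three supersaturation arguments are replaced by one induction, which counts only triangles and uses nothing beyond the Cauchy--Schwarz inequality. For an Erd\H os--S\'os tree on $k$ vertices it yields the stronger bound $m(T,K_r)\le (r-1)(k-1)+3\binom{r-1}{2}+1$.
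\end{abstract}

\maketitle

\section{Introduction}

Extremal problems for set mappings go back to Erd\H os and Hajnal \cite{EH}, and Alon and Caro \cite{AC} studied them for mappings of the edges of a complete graph. The subject was taken up again by Caro, Patk\'os, Tuza and Vizer in two papers, one on Tur\'an-type \cite{CPTVt} and one on Ramsey-type questions \cite{CPTV}. Subsequent work \cite{GJS,Y} has concentrated on mappings without fixed edges. Here we return to the main theorem of \cite{CPTV}, in which fixed edges play an essential role.

\subsection{Definitions and notation}
We use the terminology of \cite{CPTV}. Write $F_n$ for the set of all mappings $f:E(K_n)\to E(K_n)$. Given $f\in F_n$, an edge $e$ is \textit{fixed} if $f(e)=e$, and \textit{shifted} otherwise. A subgraph of $K_n$ is
\begin{itemize}
\item \textit{$f$-fixed,} if all its edges are fixed,
\item \textit{$f$-shifted,} if all its edges are shifted, and
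\item \textit{$f$-free,} if it contains the image of none of its edges.
\end{itemize}
In particular, a subgraph with a fixed edge is never $f$-free.

Let $m(G,H)$ be the least integer such that, whenever $n\ge m(G,H)$, each $f\in F_n$ has an $f$-fixed copy of $G$ or an $f$-free copy of $H$.\footnote{In \cite{CPTV} the property is required only at $n=m(G,H)$. It passes from any $n\ge 3$ to all larger values: restrict the mapping to a $K_n$, and if the image of $e$ leaves this $K_n$, send $e$ to another edge of the $K_n$ instead. Our wording only rules out the unintended value $n=2$ for $G=K_2$, which arises because $F_2$ consists of the identity alone.}

As usual, $\ex(n,G)$ denotes the largest number of edges in a graph on $n$ vertices with no copy of $G$. A tree $T$ on $k$ vertices is an \textit{Erd\H os--S\'os tree} (EST) if $\ex(n,T)\le \frac{k-2}{2}n$ for all $n$.

\subsection{Our results}
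Our aim is to prove the following.

\begin{thm}[{Caro, Patk\'os, Tuza, Vizer \cite[Theorem 1]{CPTV}}]\label{main}
Let $T$ be a tree on $k\ge 2$ vertices, and let $r\ge 2$.
\begin{enumerate}
\item We have $m(T,K_r)\ge (r-1)(k-1)+1$.
\item If $T$ is an EST, then
\begin{enumerate}[a.]
\item $m(T,K_r)\le (r-1)(k-1)+c_r$, where $c_r$ depends only on $r$;
\item $m(T,K_3)\le 2k+2$, and $m(T,K_3)\le 2k+1$ unless $T\in\{K_2,K_{1,3},P_4\}$;
\item $m(T,K_3)=2k+2$ for $T\in\{K_2,K_{1,3},P_4\}$;
\item $3k-2\le m(T,K_4)\le 3k+33$.
\end{enumerate}
\end{enumerate}
\end{thm}

All the upper bounds will follow from a single statement.

\begin{thm}\label{uniform}
For every EST $T$ on $k\ge 2$ vertices and every $r\ge 2$, we have
\[
m(T,K_r)\le (r-1)(k-1)+3\binom{r-1}{2}+1 .
\]
The inequality is strict unless $k-1$ divides $3\binom{r-1}{2}$.
\end{thm}

This lowers $3k+33$ to $3k+7$, and it gives an explicit $c_r$ whose order of magnitude is best possible (see Section~\ref{closing}). The Erd\H os--S\'os conjecture, that every tree is an EST, was recently proved by GPT-6 Astra; see \cite{RS,W}. Both theorems therefore apply to all trees, but our proofs do not use this fact.

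\subsection{Earlier work}
The only previous proof of Theorem~\ref{main} that we know is the one in \cite{CPTV}. It counts the $f$-shifted copies of $K_r$ and compares the result with the number of copies that $f$ can spoil. This is done three times. Part (2a) rests on Tur\'an's theorem and a supersaturation theorem of Erd\H os \cite{E69}, part (2b) on the Moon--Moser bound \cite{MM} for triangles together with its equality case, and part (2d) on the Moon--Moser bound for $K_4$. Part (2c) uses Hall's theorem and an example from \cite{AC}.

We need none of these results. The point is that every obstruction to an $f$-free clique can be charged to a triangle. If such triangles are discarded each time we pass to the neighborhood of a vertex, then the same problem reappears with $r-1$ in place of $r$, and larger cliques never have to be counted.

The ingredients have a history. Encoding a set mapping by triples is due to Spencer \cite{Sp}. The count of triangles by degrees is that of Goodman \cite{G} and of Moon and Moser \cite{MM}, and for $r=3$ our argument is essentially the one in \cite{CPTV}. Induction through neighborhoods is a standard approach to Tur\'an's theorem (see, e.g., \cite{E70}). For $k=2$, the displayed bound of Theorem~\ref{uniform} also follows from de Caen's estimate \cite{dC} for Tur\'an numbers of triple systems.

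\subsection{Organization of the paper}
Section~\ref{tools} contains the one lemma that we need. In Section~\ref{proofs} we deduce Theorems~\ref{uniform} and~\ref{main}. Section~\ref{closing} has two remarks and an open problem.

\section{Tools}\label{tools}

Let $f\in F_n$. For each shifted edge $e$ choose, once and for all, a vertex $\varphi(e)\in f(e)\setminus e$, and call the triangle on $e\cup\{\varphi(e)\}$ \textit{marked}. We make two observations.
\begin{enumerate}[(A)]
\item An $f$-shifted graph $H$ contains at most $|E(H)|$ marked triangles, since each is marked by one of its own edges and an edge marks only one triangle.
\item An $f$-shifted clique that is not $f$-free contains a marked triangle, since a clique containing $e$ and $f(e)$ also contains $\varphi(e)$.
\end{enumerate}

\begin{lemma}\label{key}
Let $s\ge 1$, and let $H$ be an $f$-shifted graph with $p\ge 1$ vertices and average degree $d$. If every $K_{s+1}$ in $H$ contains a marked triangle, then
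\[
d\le (s-1)\left(\frac{p}{s}+\frac32\right).
\]
If equality holds, then $p-d$ is an integer dividing $p$.
\end{lemma}

\begin{proof}
We use induction on $s$. Both assertions are clear if $d=0$. This covers $s=1$, where the hypothesis says that $H$ has no edges. So let $s\ge 2$ and $d>0$. Write $N(v)$ and $d_v$ for the neighborhood and the degree of $v$ in $H$, put $Q=\sum_v d_v^2$, and let $t$ be the number of unmarked triangles in $H$.

An edge $uv$ lies in $d_u+d_v-|N(u)\cup N(v)|\ge d_u+d_v-p$ triangles of $H$. Summing over the edges and using (A), we get
\begin{equation}\label{lower}
6t\ \ge\ 2\sum_{uv\in E(H)}(d_u+d_v-p)-6|E(H)|\ =\ 2Q-(p+3)\,pd .
\end{equation}

For a vertex $v$, let $H_v$ be the subgraph of $H$ on $N(v)$ in which $xy$ is an edge if $vxy$ is an unmarked triangle of $H$. Adding $v$ to a $K_s$ in $H_v$ gives a $K_{s+1}$ in $H$. This clique contains a marked triangle, which avoids $v$ by the definition of $H_v$. So every $K_s$ in $H_v$ contains a marked triangle, and by induction (or trivially, if $d_v=0$)
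\[
2|E(H_v)|\le (s-2)\left(\frac{d_v}{s-1}+\frac32\right)d_v .
\]
As $\sum_v|E(H_v)|=3t$, summing over the vertices gives
\begin{equation}\label{upper}
6t\ \le\ \frac{s-2}{s-1}\,Q+\frac{3(s-2)}{2}\,pd .
\end{equation}

By the Cauchy--Schwarz inequality we have $pd^2\le Q$. Together with \eqref{lower} and \eqref{upper}, this yields
\[
\frac{s}{s-1}\,pd^2\ \le\ \frac{s}{s-1}\,Q\ \le\ \left(p+\frac{3s}{2}\right)pd ,
\]
which is the required bound on $d$.

If equality holds, then $Q=pd^2$, so $H$ is $d$-regular. Also \eqref{lower} is tight, so $N(u)\cup N(v)=V(H)$ for every edge $uv$. Thus two non-neighbors of a vertex are never adjacent, and being equal or non-adjacent is an equivalence relation on $V(H)$. Each of its classes has $p-d$ vertices, so $p-d$ divides $p$.
\end{proof}

\section{The appearance of $f$-fixed trees or $f$-free cliques: $m(T,K_r)$}\label{proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{uniform}}]
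Suppose that $f\in F_n$ has no $f$-fixed $T$ and no $f$-free $K_r$. Let $H$ be the spanning subgraph of $K_n$ formed by the shifted edges, and let $d$ be its average degree. The graph of fixed edges has average degree $n-1-d$, and this is at most $k-2$ because $T$ is an EST. By (B), Lemma~\ref{key} applies to $H$ with $p=n$ and $s=r-1$. Rearranging its conclusion, we obtain
\[
n\ \le\ (r-1)(n-d)+3\binom{r-1}{2}\ \le\ (r-1)(k-1)+3\binom{r-1}{2}.
\]
This proves the bound. If $n$ equals the right-hand side, then $n-d=k-1$ and equality holds in Lemma~\ref{key}. Hence $k-1$ divides $n$, and so it divides $3\binom{r-1}{2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Theorem~\ref{uniform} gives (2a) with $c_r=3\binom{r-1}{2}+1$. For $r=4$ it gives $m(T,K_4)\le 3k+7$, which implies the upper bound of (2d). For $r=3$ it gives $m(T,K_3)\le 2k+2$, with strict inequality unless $k-1$ divides $3$, that is, unless $k\in\{2,4\}$. The trees of these orders are $K_2$, $K_{1,3}$ and $P_4$, so (2b) follows. It remains to prove the lower bounds.

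\medskip

For (2c) with $T=K_2$, identify $V(K_5)$ with $\Z_5$. Each edge can be written uniquely as $\{x-a,x+a\}$ with $x\in\Z_5$ and $a\in\{1,2\}$; map it to $\{x,x+a\}$. Then no edge is fixed, and no triangle $\{x-a,x,x+a\}$ is $f$-free. These ten triangles are distinct, since the sum $3x$ determines $x$, and the other two vertices then determine $a$. So they are all the triangles of $K_5$, and $m(K_2,K_3)\ge 6$.

For (2c) with $k=4$, we make the construction of \cite{CPTV} explicit. Identify $V(K_9)$ with $\Z_3\times\Z_3$, and fix the edges inside the three parts $V_i=\{i\}\times\Z_3$. Any other edge misses exactly one part $V_i$, and so has the form $\{(i+1,x),(i+2,y)\}$; map it to $\{(i+1,x),(i,i-x-y)\}$. The fixed edges form three disjoint triangles, so there is no $f$-fixed $T$. A triangle without a fixed edge has vertices $(0,x_0),(1,x_1),(2,x_2)$. For $i=x_0+x_1+x_2$, its edge missing $V_i$ is mapped to another of its edges. So no triangle is $f$-free, and $m(T,K_3)\ge 10$.

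\medskip

For (1) we use Chv\'atal's coloring \cite{Ch}, as in \cite{CPTV}. The case $(k,r)=(2,3)$ is covered by (2c). In all other cases, split $(r-1)(k-1)$ vertices into $r-1$ parts of size $k-1$, fix the edges inside the parts, and send each remaining edge to any edge other than itself. A connected $f$-fixed graph has at most $k-1$ vertices, and every $K_r$ contains a fixed edge. This proves (1), and the case $r=4$ is the lower bound of (2d).
\end{proof}

\section{Closing remarks}\label{closing}

Trees enter the proof only through the number of fixed edges. By Lemma~\ref{key} and (B), any $f\in F_n$ without an $f$-free $K_r$ has at most
\[
\left(1-\frac{1}{r-1}\right)\frac{n^2}{2}+\frac{3(r-2)}{4}\,n
\]
shifted edges. Consequently, for any graph $G$ and any $n,r\ge 3$,
\[
\ex(n,G)<\frac{n^2}{2(r-1)}-\frac{3r-4}{4}\,n \qquad\text{implies}\qquad m(G,K_r)\le n .
\]
This is an explicit form of a criterion proved in \cite[Section 4.1]{CPTV}, where the linear term is left unspecified for $r\ge 4$.

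Let $c_r^*$ be the least constant for which part (2a) of Theorem~\ref{main} holds. For every $q\ge 2$, Conlon, Fox and Sudakov \cite[proof of Theorem 2.2(i)]{CFS} constructed an $f\in F_{q^2}$ with no fixed edge and no $f$-free $K_{2q+1}$. Taking $T=K_2$ for the lower bound and using Theorem~\ref{uniform} for the upper bound, we find
\[
\frac14r^2-O(r)\ \le\ c_r^*\ \le\ 3\binom{r-1}{2}+1 .
\]
Thus $c_r^*=\Theta(r^2)$.

\begin{problem}
Does $c_r^*/r^2$ converge, and if so, what is its limit?
\end{problem}

\end{document}
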